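\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathcal C}
\newcommand{\zc}{\mathcal Z(\mathcal C)}
\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\br}{br}

\begin{document}

\title[Fusion categories of rank two]{Fusion categories of rank two in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof, Ostrik and Venkatesh asked whether a fusion category over a field of positive characteristic can have the fusion rule $X\ot X\simeq \un\oplus mX$ with $m\ge 2$. We show that the answer is negative for every $m$ that is not divisible by $6$. This holds in all characteristics, and no braiding or pivotal structure is assumed. The proof determines the rotation operator on $\Hom(\un,X^{\ot 3})$ by a $3$-adic argument, and then uses it to control the subobjects of the adjoint algebra in the non-semisimple Drinfeld center. The case where $6$ divides $m$ is not settled here.
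\end{abstract}

\maketitle

\section{Introduction}

A fusion category $\cc$ of rank two has simple objects $\un$ and $X$, and its fusion rule is
\begin{equation}\label{rule}
X\ot X\simeq \un\oplus mX
\end{equation}
for some integer $m\ge0$. Ostrik \cite{O} proved that $m\le 1$ in characteristic zero. In \cite[\S 4.3]{EOV}, Etingof, Ostrik and Venkatesh asked whether the same is true in characteristic $p>0$.

The following cases are covered by the literature. If the global dimension $\dim(\cc)$ is non-zero, then $\cc$ lifts to characteristic zero by \cite[Theorem 9.3]{ENO}, and so $m\le1$. If $\cc$ is braided, then $m\le 1$ by \cite[Proposition 4.7]{EOV}. Recently Gelaki \cite[\S 7]{G} found a congruence that $\dim(\cc)=0$ imposes when $p$ is odd. It answers the question for $p\equiv 3\pmod 4$ and excludes $m=2$ for odd $p$. None of these results excludes a single value $m\geq 2$ in all characteristics.

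Our main result excludes five values of $m$ out of every six.

\begin{thm}\label{main1}
Let $\cc$ be a fusion category with fusion rule \eqref{rule} over an algebraically closed field of characteristic $p>0$. If $m\ge 2$, then $m$ is divisible by $6$.
\end{thm}

This falls short of a complete answer to the question, since the positive multiples of $6$ are not excluded. Remark \ref{left} explains where the method stops.

Ostrik's proof counts multiplicities in the Drinfeld center $\zc$ and depends on its semisimplicity, which fails when $\dim(\cc)=0$. We replace semisimplicity by exact information on a rotation operator. The self-duality of $X$ gives a canonical operator $E$ on $\Hom(\un,X^{\ot n})$ that moves the first tensor factor to the last place, see Subsection \ref{rot}. It satisfies $E^{2n}=\id$.

\begin{thm}\label{main2}
Let $\cc$ be a fusion category with fusion rule \eqref{rule} over $\overline{\FF}_p$, where $p\ne 3$. Consider $E$ on the $m$-dimensional space $\Hom(\un,X^{\ot 3})$.
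\begin{enumerate}
\item If $3\nmid m$, then $E^2=\id$.
\item If $3\mid m$, then each cube root of unity is an eigenvalue of $E^2$ with multiplicity $m/3$.
\end{enumerate}
\end{thm}

When $E^2=\id$, the half-braiding of the adjoint algebra of $\cc$ is, on its main component, a flip of two tensor factors up to an operator of rank one. Such an operator has almost no invariant subspaces of the kind that subobjects produce. This leads to the following.

\begin{thm}\label{main3}
Let $\cc$ be a fusion category with fusion rule \eqref{rule} over an algebraically closed field of characteristic $p>0$. If $E^2=\id$ on $\Hom(\un,X^{\ot3})$, then $m\le 1$.
\end{thm}

Traces of rotation operators are the higher Frobenius--Schur indicators of \cite{KSZ, NS}. Their use in divisibility questions goes back to McKay's proof of Cauchy's theorem \cite{M} and to its Hopf algebra version in \cite{KSZ}. We apply this idea to Brauer traces of rotations whose order is a large power of a prime $\ell\neq p$. The congruences come from the finite field over which $\cc$ is defined, and they become equalities in the $\ell$-adic limit. Brauer traces have also been used recently for Hopf algebras of prime dimension in \cite{CT}. The final count in the proof of Theorem \ref{main3} is a non-semisimple form of the one in \cite{O}.

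The paper is organized as follows. Section \ref{prelim} introduces the rotation operators and recalls what we need about the Drinfeld center and the adjoint algebra. In Section \ref{brauer} we prove Theorem \ref{main2}, and we treat odd $m$ by the same argument at the prime $2$. Section \ref{proofs} describes the subobjects of the adjoint algebra and contains the proofs of Theorems \ref{main3} and \ref{main1}.

Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$. Our conventions on tensor categories are those of \cite{EGNO}.

\section{Preliminaries}\label{prelim}

From now on $\cc$ is a fusion category over $\kk$ with fusion rule \eqref{rule}. We take $\cc$ to be strict. We write $X^n$ for $X^{\ot n}$, $1^n$ for its identity morphism, and $1$ for $1^1$. Put
\[
H_n:=\Hom(\un,X^n),\qquad V:=\Hom(X,X^2),\qquad V':=\Hom(X^2,X).
\]
Composition is a perfect pairing $V'\times V\to\End(X)=\kk$. We fix dual bases $u_1,\dots,u_m$ of $V$ and $u^1,\dots,u^m$ of $V'$.

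\subsection{The rotation operators}\label{rot}
Since $X^*\simeq X$, there are morphisms $e:X^2\to\un$ and $c:\un\to X^2$ with
\[
(e\ot 1)(1\ot c)=1=(1\ot e)(c\ot 1).
\]
The unit object is a direct summand of $X^2$ with multiplicity one. Hence $H_2=\kk c$, the scalar $d:=ec$ is non-zero, and
\begin{equation}\label{resol}
1^2=d^{-1}ce+\sum_{i}u_iu^i .
\end{equation}
The squared norm of $X$ is $d^2$, so $\dim(\cc)=1+d^2$.

Nesting $n$ copies of $e$, respectively $c$, gives $e_n:X^{2n}\to\un$ and $c_n:\un\to X^{2n}$. These make $X^n$ a left dual of itself. The dual $\varphi^*:X^b\to X^a$ of a morphism $\varphi:X^a\to X^b$ is characterized by either of the equations
\begin{equation}\label{mates}
e_b(1^b\ot\varphi)=e_a(\varphi^*\ot 1^a),\qquad (\varphi\ot 1^a)c_a=(1^b\ot\varphi^*)c_b .
\end{equation}
Write $T\varphi:=\varphi^{**}$. The operator $T$ preserves each space $\Hom(X^a,X^b)$, respects compositions and tensor products, and fixes $e$ and $c$.

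For $n\geq 1$ the \emph{rotation operator} on $H_n$ is the invertible operator
\[
Ef:=(e\ot 1^{n})(1\ot f\ot 1)c .
\]
Note that $Ec=c$. For $0\le b\le n$ one has $E^bf=(e_b\ot 1^n)(1^b\ot f\ot 1^b)c_b$. Let $\varphi:X^a\to X^b$, $\psi:X^n\to X^{n'}$ and $f\in H_{a+n}$. Applying the first equation of \eqref{mates} to $\varphi$ and then the second to $\varphi^*$ gives
\begin{equation}\label{slide}
E^b\big((\varphi\ot\psi)f\big)=(\psi\ot T\varphi)\,E^af .
\end{equation}
We will use two special cases:
\begin{equation}\label{special}
E^n=T\ \text{ on } H_n,\qquad E\big((1\ot g)c\big)=(g\ot 1)c\ \text{ for } g:X\to X^n .
\end{equation}

The next lemma is the triviality of the quadruple dual \cite{ENO} in our normalization. The direct argument is in the spirit of \cite{HH}.

\begin{lem}\label{tsq}
One has $T^2=\id$ on every $\Hom(X^a,X^b)$.
\end{lem}

\begin{proof}
The space $\Hom(X^a,X^b)$ is $T$-equivariantly isomorphic to $H_{a+b}$, so it is enough to consider $H_n$ with $n\geq 1$. The form $\langle f,g\rangle:=e_n(f\ot g)$ on $H_n$ is $T$-invariant, and it is non-degenerate because $\cc$ is semisimple.

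Given $f,g\in H_n$, the element $h:=(1\ot e_{n-1}\ot 1)(f\ot g)$ of $H_2$ equals $\mu c$ for some $\mu\in\kk$. Thus $\langle f,g\rangle=eh=\mu d$. Since $E^{-1}g=(1^n\ot e)(1\ot g\ot 1)c$, the duality equations give
\[
\langle Ef,E^{-1}g\rangle=(e\ot e)(1\ot h\ot 1)c=\mu d=\langle f,g\rangle .
\]
So $E$ is self-adjoint. Then $T=E^n$ is both self-adjoint and orthogonal, and therefore $T^2=\id$.
\end{proof}

\subsection{Traces and the global dimension}
For $f\in\End(X^n)$ put $\tr(f):=e_n(f\ot 1^n)c_n$. We reserve $\Tr$ for the ordinary trace of a linear operator. By \eqref{mates}, for $\varphi:X^a\to X^b$ and $\psi:X^b\to X^a$ one has
\[
\tr(\varphi\psi)=e_b(\varphi\ot\psi^*)c_a=\tr\big((T\psi)\varphi\big).
\]
Suppose that $f\in\End(X^2)$ satisfies $fc=\lambda c$ and acts on $V$, by composition, as the operator $f_V$. Then \eqref{resol} and Lemma \ref{tsq} give
\begin{equation}\label{trace}
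\tr(f)=\lambda+d\,\Tr\big(Tf_V\big).
\end{equation}

For odd $p$ the following lemma is contained in \cite[Theorem 7.1]{G}.

\begin{lem}\label{dimzero}
Suppose that $m\ge2$. Then $\dim(\cc)=0$ and $p\ne3$. If $p=2$, then $d=1$ and $m$ is even. If $m=2$, then $p=2$.
\end{lem}

\begin{proof}
A fusion category of non-zero global dimension lifts to characteristic zero with the same fusion rules \cite[Theorem 9.3]{ENO}. For $m\geq 2$ this is impossible by \cite{O}. So $d^2=-1$.

Equation \eqref{trace} for $f=1^2$ reads $d^2=1+d\Tr(T|_V)$. If $p=2$, then $d=1$ and $T$ is unipotent, so $m=\Tr(T|_V)=0$ in $\kk$.

If $p$ is odd, let $s\in\ZZ$ be the multiplicity of the eigenvalue $1$ of $T|_V$ minus that of $-1$. Then $sd=-2$, and hence
\begin{equation}\label{cong}
p\mid s^2+4,\qquad |s|\le m,\qquad s\equiv m\pmod 2 .
\end{equation}
This rules out both $p=3$ and $m=2$.
\end{proof}

\subsection{The Drinfeld center and the adjoint algebra}\label{center}
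Let $F:\zc\to\cc$ be the forgetful functor and let $R$ be its right adjoint. We use the following known facts.

\begin{enumerate}
\item[(Z1)] The center $\zc$ is a finite tensor category. In particular its projective and injective objects coincide. It is semisimple if and only if $\dim(\cc)\neq0$, see \cite[\S\S 2.5, 2.6]{DSS}. Thus $\un$ is not injective in $\zc$ when $\dim(\cc)=0$.
\item[(Z2)] The center is factorizable, hence unimodular \cite[Proposition 8.10.10]{EGNO}. Consequently the head of the injective hull of a simple object $M\in\zc$ is a double dual of $M$, see \cite[\S 6.4]{EGNO}. In particular, this head and $M$ have isomorphic images under $F$.
\item[(Z3)] One has $FR(Y)\simeq\int_{U\in\cc}U\ot Y\ot U^*$, which in our case is $Y\oplus (X\ot Y\ot X)$. See \cite{S}.
\end{enumerate}

Since $F$ is exact and $\cc$ is semisimple, every $R(Y)$ is injective in $\zc$.

The object $A:=R(\un)$ is the \emph{adjoint algebra} of $\cc$. Let $\pi_U:A\to U\ot U^*$ be the dinatural projections of the end. By \cite[\S 3]{S}, the half-braiding $\gamma_W:A\ot W\to W\ot A$ is determined by
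\begin{equation}\label{halfbr}
(\id_W\ot\pi_U)\gamma_W=(\id_{W\ot U\ot U^*}\ot\,\mathrm{ev}_W)(\pi_{W\ot U}\ot\id_W).
\end{equation}
Here $F(A)=\un\oplus X^2$, with projections $\pi_\un$ and $\pi_X$. We denote by $j:X^2\to F(A)$ the inclusion.

\section{On the rotation operators via Brauer traces}\label{brauer}

In this section $\kk=\overline\FF_p$. The associativity constraints of a skeleton of $\cc$, together with $e$ and $c$, involve only finitely many scalars. Hence there is a finite field $\FF_q$ over which the operators $E$ on all the spaces $H_n$ are defined simultaneously.

Fix an embedding of the group $\kk^\times$ into $\mathbb C^\times$. If $Q$ is an operator of finite order prime to $p$, its \emph{Brauer trace} $\br(Q)\in\mathbb C$ is the sum of the images of its eigenvalues. The Brauer trace is additive on direct sums and multiplicative on tensor products. It vanishes if $Q$ cyclically permutes two or more direct summands whose sum is the whole space.

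\subsection{A congruence for Brauer traces}
Let $\ell\ne p$ be a prime. Enlarging $\FF_q$, we may assume that the exact power $\ell^t$ of $\ell$ dividing $q-1$ has $t\ge2$.

\begin{lem}\label{orbit}
Let $P$ be an operator on a finite dimensional space $H$, defined over $\FF_q$. Let $k\ge t$, put $Q:=P^{\ell^k}$, and suppose that $Q^{\ell^2}=\id$. Then, in the ring of algebraic integers,
\[
\br(Q^i)\equiv\dim H\pmod{\ell^{k-t}}\qquad\text{for all } i\in\ZZ .
\]
\end{lem}

\begin{proof}
The order of $P$ is a power of $\ell$, so $P$ is diagonalizable. It suffices to show that every eigenvalue $\zeta\ne1$ of $Q$ has multiplicity divisible by $\ell^{k-t}$.

This multiplicity is the sum of the multiplicities of the eigenvalues $\lambda$ of $P$ with $\lambda^{\ell^k}=\zeta$. The map $\lambda\mapsto\lambda^q$ preserves multiplicities, because $P$ is defined over $\FF_q$. It also preserves the condition $\lambda^{\ell^k}=\zeta$, because $\zeta^q=\zeta$. Any such $\lambda$ has order $\ell^a$ with $a>k$. Its orbit has as many elements as the order of $q$ modulo $\ell^a$, which is $\ell^{a-t}$.
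\end{proof}

We will apply the lemma to $H_{\ell r}$ with $r=\ell^k$. For $U\in\{\un,X\}$ put $M_U:=\Hom(U,X^r)$. By semisimplicity,
\begin{equation}\label{words}
H_{\ell r}=\bigoplus_{U_1,\dots,U_\ell\in\{\un,X\}}\Hom(\un,U_1\ot\cdots\ot U_\ell)\ot M_{U_1}\ot\cdots\ot M_{U_\ell},
\end{equation}
where $f\ot\varphi_1\ot\cdots\ot\varphi_\ell$ stands for $(\varphi_1\ot\cdots\ot\varphi_\ell)f$. Equation \eqref{slide} shows that
\begin{equation}\label{action}
E^r(f\ot\varphi_1\ot\cdots\ot\varphi_\ell)=E^\epsilon f\ot\varphi_2\ot\cdots\ot\varphi_\ell\ot T\varphi_1,
\end{equation}
where $\epsilon=0$ if $U_1=\un$ and $\epsilon=1$ if $U_1=X$.

\subsection{On $\ell$-adic limits in the Grothendieck ring}\label{limits}
In the Grothendieck ring $\ZZ[x]/(x^2-mx-1)$ write $x^n=\alpha_n+\beta_nx$. Then
\[
\alpha_n=\dim H_n,\qquad \beta_n=\dim\Hom(X,X^n).
\]
Suppose that $x^2-mx-1$ is separable modulo $\ell$, and put $\mathcal O:=\ZZ_\ell[x]/(x^2-mx-1)$. Then $\mathcal O/\ell\mathcal O$ is $\FF_{\ell^2}$ or $\FF_\ell\times\FF_\ell$.

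Let $r=\ell^k$, where $k\to\infty$ through even values. Then $x^r$ converges in $\mathcal O$ to the Teichm\"uller representative
\[
\xi=\alpha+\beta x
\]
of the class of $x$. So $\alpha_r\to\alpha$ and $\beta_r\to\beta$. Moreover $\beta\equiv1\pmod\ell$, since $\xi\equiv x\pmod \ell$.

If the polynomial is irreducible modulo $\ell$, then $\xi^\ell$ is the conjugate $\bar\xi=\alpha+\beta(m-x)$. Otherwise $\xi^\ell=\xi$. Therefore
\begin{equation}\label{lim}
\lim\alpha_{\ell r}=
\begin{cases}
\alpha+m\beta&\text{if $x^2-mx-1$ is irreducible modulo $\ell$,}\\
\alpha&\text{otherwise.}
\end{cases}
\end{equation}
These statements on limits remain valid with any integer in place of $m$.

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}
Take $\ell=3$ and $r=3^k$. On $H_3$ we have $E^6=T^2=\id$, so $E^4$ has order dividing $3$. Put $\nu:=\br(E^4|_{H_3})$.

On $H_{3r}$ take $P=E^4$. Then $Q=P^r=TE^r$ satisfies $Q^3=T^4=\id$. By \eqref{action} and Lemma \ref{tsq},
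\[
Q(f\ot\varphi_1\ot\varphi_2\ot\varphi_3)=TE^\epsilon f\ot T\varphi_2\ot T\varphi_3\ot\varphi_1 .
\]
The summands of \eqref{words} in which the $U_i$ are not all equal are permuted in cycles of length three. They contribute $0$ to $\br(Q)$.

On $M_U^{\ot3}$, conjugation by $\id\ot T\ot\id$ turns the map $\varphi_1\ot\varphi_2\ot\varphi_3\mapsto T\varphi_2\ot T\varphi_3\ot\varphi_1$ into the cyclic shift. Its Brauer trace is therefore $\dim M_U$. Since $TE=E^4$ on $H_3$, we obtain $\br(Q)=\alpha_r+\nu\beta_r$. Lemma \ref{orbit} now gives
\[
\alpha_r+\nu\beta_r\equiv\alpha_{3r}\pmod{3^{k-t}} .
\]
This is a congruence in $\ZZ[\omega]$, where $\omega$ is a primitive complex cube root of unity, and $t$ does not depend on $k$.

The discriminant $m^2+4$ is congruent modulo $3$ to $2$ if $3\nmid m$, and to $1$ if $3\mid m$. So $x^2-mx-1$ is separable modulo $3$, and it is irreducible exactly when $3\nmid m$. Pass to the limit in $\ZZ_3[\omega]$ and use \eqref{lim}. As $\beta\neq0$, we find
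\[
\nu=m\ \text{ if }3\nmid m,\qquad \nu=0\ \text{ if }3\mid m.
\]
The number $\nu$ is a sum of $m$ cube roots of unity. In the first case all of them equal $1$. In the second case the three roots occur equally often. Since $E^2$ is the inverse of $E^4$ on $H_3$, the theorem follows.
\end{proof}

\subsection{On odd multiplicities}

\begin{prop}\label{odd}
If $p$ and $m$ are odd, then $m=1$.
\end{prop}

\begin{proof}
Let $s:=\br(T|_V)$. This is an odd integer. In the ring $\ZZ[y]/(y^2-sy-1)$ write $y^n=\alpha'_n+\beta'_ny$. The decompositions
\[
\Hom(U,X^{n+1})=\bigoplus_{U'\in\{\un,X\}}\Hom(U,U'\ot X)\ot\Hom(U',X^n)
\]
are $T$-equivariant, and $T$ is trivial on $H_2$ and on $\End(X)$. By induction on $n$,
\[
\br(T|_{H_n})=\alpha'_n,\qquad \br(T|_{\Hom(X,X^n)})=\beta'_n .
\]

Take $\ell=2$, $r=2^k$ and $P=E$ on $H_{2r}$. Then $Q=E^r$ satisfies $Q^2=T$ and $Q^4=\id$. Since $H_1=0$ and $Ec=c$, Equations \eqref{words} and \eqref{action} become
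\[
H_{2r}=M_\un^{\ot2}\oplus M_X^{\ot2},\qquad Q(\varphi_1\ot\varphi_2)=\varphi_2\ot T\varphi_1 .
\]
Choose bases of $M_\un$ and $M_X$ consisting of eigenvectors of $T$. For distinct basis vectors $\varphi,\psi$, the operator $Q$ interchanges the lines of $\varphi\ot\psi$ and $\psi\ot\varphi$. It multiplies $\varphi\ot\varphi$ by the eigenvalue of $\varphi$. Hence $\br(Q)=\alpha'_r+\beta'_r$. Also $\br(Q^2)=\alpha'_{2r}$. By Lemma \ref{orbit},
\[
\alpha'_r+\beta'_r\equiv\alpha'_{2r}\equiv\alpha_{2r}\pmod{2^{k-t}} .
\]

Both $x^2-mx-1$ and $y^2-sy-1$ are irreducible modulo $2$. Let $\xi=\alpha+\beta x$ and $\xi'=\alpha'+\beta'y$ be the limits from Subsection \ref{limits}. By \eqref{lim},
\begin{equation}\label{three}
\alpha'+\beta'=\alpha'+s\beta'=\alpha+m\beta .
\end{equation}
As $\beta'\ne0$, the first equality gives $s=1$.

The elements $\xi$ and $\xi'$ are primitive cube roots of unity. From $\xi+\bar\xi=-1$ and $(\xi-\bar\xi)^2=-3$, and the same equations for $\xi'$, we get
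\[
2\alpha+m\beta=-1=2\alpha'+\beta',\qquad \beta^2(m^2+4)=-3=5\beta'^2 .
\]
The first pair of equations and \eqref{three} give $\beta'=m\beta$. The second pair then gives $m^2+4=5m^2$. Thus $m=1$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proofs}

In this section $\kk$ is again any algebraically closed field of characteristic $p>0$. In Subsections \ref{subobj}--\ref{pf3} we assume that $E^2=\id$ on $H_3$. Since $E^3=T$ there, this means that
\begin{equation}\label{hyp}
E=E^{-1}=T\quad\text{on }H_3 .
\end{equation}

\subsection{On the subobjects of the adjoint algebra}\label{subobj}
Consider the component
\[
\Gamma:=(1\ot\pi_X)\,\gamma_X\,(j\ot 1)\in\End(X^3)
\]
of the half-braiding of $A$.

\begin{lem}\label{gamma}
One has $\Gamma=\sum_iu_i\ot Tu^i$.
\end{lem}

\begin{proof}
Dinaturality of $\pi$ and Equation \eqref{resol} give $\pi_{X^2}\,j=\sum_iu_i\ot(u^i)^*$. Hence, by \eqref{halfbr},
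\[
\Gamma=\sum_iu_i\ot w_i,\qquad w_i:=(1\ot e)\big((u^i)^*\ot1\big)\in V' .
\]
The map $w\mapsto\widetilde w:=(w\ot 1^2)c_2$ is a $T$-equivariant isomorphism $V'\to H_3$. The duality equations give $\widetilde{w_i}=((u^i)^*\ot1)c$, while \eqref{mates} gives $\widetilde{u^i}=(1\ot(u^i)^*)c$. By \eqref{special} and \eqref{hyp},
\[
\widetilde{w_i}=E\,\widetilde{u^i}=T\,\widetilde{u^i}.
\]
So $w_i=Tu^i$.
\end{proof}

\begin{prop}\label{flip}
For all $v,z\in V$ one has, in $\Hom(X,X^3)$,
\[
\Gamma\,(v\ot1)z\ \in\ (1\ot z)v+\kk\,(c\ot1).
\]
\end{prop}

\begin{proof}
For $g:X\to X^n$ put $\hat g:=(g\ot1)c$. This defines a $T$-equivariant isomorphism $\Hom(X,X^n)\to H_{n+1}$. Let $D$ be the operator on $\Hom(X,X^3)$ that corresponds to $TE$ on $H_4$.

We first compare $D$ with composition by $\Gamma$. The space $\Hom(X,X^3)$ is spanned by $1\ot c$ and the morphisms $(1\ot v)z$ with $v,z\in V$. Since $(Tu^i)v=u^i(Tv)$ and $(Tu^i)c=0$, Lemma \ref{gamma} gives
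\[
\Gamma(1\ot v)z=(Tv\ot1)z,\qquad\Gamma(1\ot c)=0 .
\]
On the other hand, by \eqref{slide} and \eqref{hyp},
\begin{align*}
TE\big((1\ot v\ot1)\hat z\big)&=T\big((v\ot1^2)\,T\hat z\big)=(Tv\ot1^2)\hat z,\\
TE\big((1\ot c\ot1)c\big)&=c\ot c .
\end{align*}
Thus $D\big((1\ot v)z\big)=(Tv\ot1)z$ and $D(1\ot c)=c\ot1$. It follows that
\[
\Gamma g\in Dg+\kk\,(c\ot1)\qquad\text{for all }g\in\Hom(X,X^3).
\]

It remains to check that $D\big((v\ot1)z\big)=(1\ot z)v$. After passing to $H_4$ and applying $E$, this becomes
\[
TE^2\big((v\ot1^2)\hat z\big)=E\big((1\ot z\ot1)\hat v\big).
\]
By \eqref{slide} and \eqref{hyp}, the left side equals
\[
T\big((1^2\ot Tv)\,E\hat z\big)=(1^2\ot v)\hat z=(z\ot v)c .
\]
By \eqref{hyp} and \eqref{special} we have $E\hat v=E^{-1}\hat v=(1\ot v)c$. So the right side equals $(z\ot1^2)E\hat v=(z\ot v)c$ as well.
\end{proof}

\begin{cor}\label{sub}
Let $N$ be a subobject of $A$ in $\zc$, and let $a$ be the multiplicity of $X$ in $F(N)$. If $0<a<m$, then $m=2$.
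\end{cor}

\begin{proof}
Let $V_N\subseteq V$ consist of those $v$ for which $jv$ factors through $N$. Every morphism $X\to F(A)$ has the form $jv$, so $\dim V_N=a$.

Let $w\in V'$ be a non-zero element of the annihilator $V_N^\perp$. Then $w\pi_X$ vanishes on $N$, since $F(N)$ is a direct sum of copies of $\un$ and $X$. The half-braiding $\gamma_X$ maps $N\ot X$ into $X\ot N$. Hence
\[
(1\ot w)\,\Gamma\,(v\ot1)=0\qquad\text{for all }v\in V_N .
\]
Choose $z\in V$ with $wz=1$. By Proposition \ref{flip}, every $v\in V_N$ is then a scalar multiple of
\[
w^\flat:=(1\ot w)(c\ot1)\in V .
\]
As $V_N\ne0$, we get $a=1$ and $w^\flat\in V_N$. The map $w\mapsto w^\flat$ is injective by duality, so $m-a=\dim V_N^\perp\le1$.
\end{proof}

\subsection{On half-braidings of $X$ when $m=2$}

\begin{lem}\label{two}
If $m=2$, then no object $Z$ of $\zc$ satisfies $F(Z)\simeq X$.
\end{lem}

\begin{proof}
By Lemma \ref{dimzero} we have $p=2$ and $d=1$. Suppose that $b_W:X\ot W\to W\ot X$ is a half-braiding on $X$. Put $\sigma:=b_X$, and let $\sigma_i$ denote $\sigma$ acting on the tensor factors $i$ and $i+1$. There is $\lambda\in\kk^\times$ with $\sigma c=\lambda c$ and $e\sigma=\lambda e$. Let $\sigma_V$ be the action of $\sigma$ on $V$. Under $v\mapsto\hat v$ it corresponds to $\sigma_1$ on $H_3$.

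Every element of $H_3$ has the form $(1\ot v)c$ with $v\in V$. By naturality of $b$ and by \eqref{special},
\[
\sigma_2\sigma_1(1\ot v)c=(v\ot1)\sigma c=\lambda E\big((1\ot v)c\big).
\]
Thus $\sigma_2\sigma_1=\lambda E$ on $H_3$. Moreover $E\sigma_2=\sigma_1E$ by \eqref{slide}. Using \eqref{hyp} we obtain $\sigma_1E\sigma_1=\lambda\id$, that is,
\[
(\sigma_VT)^2=\lambda T\quad\text{on }V .
\]
Since $T$ is unipotent and $p=2$, the $2\times2$ matrix $\sigma_VT$ has a single eigenvalue. In characteristic $2$ such a matrix has trace zero and its square is scalar. Therefore
\[
T|_V=\id,\qquad\sigma_V^2=\lambda\id,\qquad\Tr(\sigma_V)=0 .
\]

Equation \eqref{trace} now gives $\tr(\sigma)=\lambda$. Naturality of $b$ also gives $\sigma_2\sigma_1(1\ot c)=c\ot1$. Composing with $1\ot e$ we get $\lambda\,(1\ot e)(\sigma\ot1)(1\ot c)=1$, so that $\tr(\sigma)=d/\lambda$. Hence $\lambda^2=1$. It follows that $\lambda=1$ and $\sigma^2=1^2$.

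The $\sigma_i$ satisfy the braid relations, so they define actions of the symmetric groups on the powers of $X$. Let $b_{i,n}:X^i\ot X^n\to X^n\ot X^i$ be the half-braiding of $(X,b)^{\ot i}$ with $X^n$. It is natural in $X^n$, and it is the action of the block transposition. Hence $b_{i,n}=b_{n,i}^{-1}$, which shows that it is natural in $X^i$ too. The morphisms $b_{i,n}$ therefore form a braiding on the powers of $X$, and this braiding extends additively to $\cc$. But no braided fusion category has the fusion rule \eqref{rule} with $m\ge2$, by \cite[Proposition 4.7]{EOV}.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}\label{pf3}

\begin{proof}
Suppose that $m\ge2$. Then $\dim(\cc)=0$ by Lemma \ref{dimzero}. We write $I(M)$ for the injective hull of a simple object $M$ of $\zc$.

The object $A$ is injective and $\Hom_{\zc}(\un,A)=\kk$. So $A=I(\un)\oplus A'$ for some $A'$. By (Z1) and (Z2), the object $I(\un)$ is not simple, and both its socle and its head are $\un$. These two composition factors account for both copies of $\un$ in $F(A)=2\cdot\un\oplus mX$. Hence $F$ sends every other composition factor of $A$ to a multiple of $X$. In particular
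\[
\Hom_{\zc}(A',A)=\Hom_\cc(F(A'),\un)=0 .
\]
Thus $A'=0$, and $A$ is indecomposable.

Apply Corollary \ref{sub} to the terms of a composition series of $A$. Either some composition factor $M$ satisfies $F(M)\simeq mX$, or $m=2$ and some composition factor $Z$ satisfies $F(Z)\simeq X$. The second case is excluded by Lemma \ref{two}.

So let $M$ be a composition factor with $F(M)\simeq mX$. If $M$ were injective, it would be projective too, and hence a direct summand of $A$. This is impossible, so $I(M)$ is not simple. Its socle and its head are then two separate terms of a composition series. By (Z2), the multiplicity of $X$ in $F(I(M))$ is at least $2m$.

Finally, $\dim\Hom_{\zc}(M,R(X))=\dim\Hom_\cc(F(M),X)=m$. So the injective object $R(X)$ has $I(M)^{\oplus m}$ as a direct summand. By (Z3), the multiplicity of $X$ in $FR(X)=X\oplus X^3$ is $m^2+2$. Therefore
\[
2m^2\le m^2+2,
\]
which contradicts $m\ge2$.
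\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\begin{proof}
Suppose that $m\ge2$. A skeletal fusion category with fusion rule \eqref{rule} is given by finitely many scalars: the entries of the associativity matrices and of their inverses, and the scalars defining $e$ and $c$. The axioms are polynomial equations in these scalars with coefficients in $\FF_p$. They have a solution over $\kk$, so by the Nullstellensatz they have one over $\overline\FF_p$. We may therefore assume that $\kk=\overline\FF_p$.

The number $m$ is even. This follows from Lemma \ref{dimzero} if $p=2$, and from Proposition \ref{odd} if $p$ is odd.

By Lemma \ref{dimzero} we have $p\ne3$. If $3\nmid m$, then $E^2=\id$ on $H_3$ by Theorem \ref{main2}, and Theorem \ref{main3} gives $m\le1$. Hence $3\mid m$, and so $6\mid m$.
\end{proof}

\begin{rem}\label{left}
Both arguments stop when $6\mid m$. For even $m$ the polynomial $x^2-mx-1$ is inseparable modulo $2$, and the $2$-adic limit used in Proposition \ref{odd} carries no information. For $3\mid m$ and $m>0$, Theorem \ref{main2}(2) shows that the hypothesis of Theorem \ref{main3} fails. By \eqref{cong}, an example with $m\geq 2$ would need $p=2$ or $p\equiv1\pmod4$. The smallest value that we have not excluded is $m=6$, and for it \eqref{cong} leaves only $p=2$ and $p=5$.
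\end{rem}

\end{document}
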